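\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\T}{\mathbb{T}^{2}}
\newcommand{\Z}{\mathbb{Z}^{2}_{0}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wh}{\widehat}
\begin{document}

\title{Continuity equation below LlogL for the 2D Euler equations under the enstrophy measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Da Prato, Flandoli and R\"{o}ckner solved the continuity equation of the 2D Euler equations for densities of class LlogL with respect to the enstrophy measure. We remove this hypothesis: every $L^{1}$ density is the initial condition of a solution, and in fact of infinitely many. For $0\leq\alpha\leq1$, the equation is solvable in $L(\log L)^{\alpha}$ for all data of that class exactly when $\alpha=0$ or $\alpha\geq1/2$. Moreover LlogL is a sharp threshold. For $\alpha<1$ any two bounded probability densities are joined by a solution, while for $\alpha=1$ every solution conserves the law of the renormalized energy. Uniqueness in LlogL remains open.
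\end{abstract}

\section{Introduction}

The vorticity $\omega=\partial_{2}u_{1}-\partial_{1}u_{2}$ of an ideal incompressible fluid on $\T=\mathbb{R}^{2}/\mathbb{Z}^{2}$ satisfies
\begin{equation}
\partial_{t}\omega=b(\omega),\qquad b(\omega)=-u(\omega)\cdot\nabla\omega,\label{Euler}
\end{equation}
where $u(\omega)$ is given by the Biot-Savart law. A periodic vorticity has zero mean, so all our spaces on $\T$ consist of zero mean elements (see Remark \ref{rem constant mode} for the constant mode). Let $H=L^{2}(\T)$ and $B=H^{-1-\delta}(\T)$, with $\delta\in(0,1)$ fixed, and let $\la\cdot,\cdot\ra$ be the duality which extends the scalar product of $H$. The enstrophy measure $\mu$ is the law on $B$ of the white noise, that is, the centered Gaussian measure with Cameron-Martin space $H$. Albeverio and Cruzeiro \cite{AC} constructed a stationary solution of (\ref{Euler}) with marginal $\mu$. Flandoli \cite{F} obtained one from point vortices, and treated also initial laws with a bounded continuous density. In these works $\la b(\omega),\phi\ra$, for $\phi\in C^{\infty}(\T)$, is a random variable on $(B,\mu)$; we recall it in Section \ref{sec nonlinear}.

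Our subject is the \textit{continuity equation} $\partial_{t}\rho_{t}+\operatorname{div}_{\mu}(\rho_{t}b)=0$ for densities with respect to $\mu$. A \textit{cylinder function} is a function $G(\omega)=f(\la\omega,\phi_{1}\ra,\dots,\la\omega,\phi_{l}\ra)$ with $f\in C_{b}^{1}(\mathbb{R}^{l})$ and $\phi_{j}\in C^{\infty}(\T)$. We put $DG=\sum_{j}(\partial_{j}f)\phi_{j}$ and $\la b,DG\ra=\sum_{j}(\partial_{j}f)\la b,\phi_{j}\ra$. The class $\mathcal{FC}_{b,T}^{1}$ consists of the finite sums of products $g(t)G(\omega)$ with $g\in C^{1}([0,T])$ and $g(T)=0$. In weak form the equation reads
\begin{equation}
\int_{0}^{T}\int_{B}\big(\partial_{t}F+\la b,DF\ra\big)\rho_{t}\,d\mu\,dt+\int_{B}F(0,\cdot)\rho_{0}\,d\mu=0,\qquad F\in\mathcal{FC}_{b,T}^{1}.\label{weak}
\end{equation}
For $0\leq\alpha\leq1$ let $\Phi_{\alpha}(r)=r\log^{\alpha}(e+r)$, a convex function on $[0,\infty)$. We denote by $X_{\alpha}$ the Orlicz space $L(\log L)^{\alpha}$ over $(B,\mu)$, with norm
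\[
\Vert f\Vert_{(\alpha)}=\inf\Big\{a>0:\int_{B}\Phi_{\alpha}(|f|/a)\,d\mu\leq1\Big\}.
\]
Thus $X_{0}=L^{1}(\mu)$, and $X_{1}$ is LlogL. The dominated convergence theorem holds in each $X_{\alpha}$.

\begin{definition}
\label{def solution}Let $\rho_{0}\in L^{1}(\mu)$ be nonnegative. A solution of the continuity equation is an integrable function $\rho:[0,T]\times B\rightarrow[0,\infty)$ such that
\begin{equation}
\int_{0}^{T}\int_{B}|\la b,\phi\ra|\,\rho_{t}\,d\mu\,dt<\infty\qquad\text{for all }\phi\in C^{\infty}(\T)\label{integrability}
\end{equation}
and (\ref{weak}) holds. It is of class $X_{\alpha}$ if $\operatorname{ess\,sup}_{t}\Vert\rho_{t}\Vert_{(\alpha)}<\infty$.
\end{definition}

Da Prato, Flandoli and R\"{o}ckner \cite{DFR} showed that $\la b,\phi\ra$ is exponentially integrable, so that (\ref{integrability}) is automatic in the class $X_{1}$. Their main theorem says that every nonnegative $\rho_{0}\in X_{1}$ has a solution of class $X_{1}$. Flandoli, Grotto and Luo \cite{FGL} formulated the notion of solution for general $\rho_{0}\in L^{1}(\mu)$, as above but with trigonometric polynomials $\phi_{j}$. They proved existence for data in LlogL and in $L^{p}$, $p>1$, allowing also friction and noise. We know of no existence result for general data beyond LlogL, and of no example of non-uniqueness; for the uniqueness problem see \cite{AF}.

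Our main result, proved in Section \ref{sec existence}, settles existence for all the exponents $\alpha<1$.

\begin{theorem}
\label{main thm}i) Let $\alpha=0$ or $1/2\leq\alpha<1$. Every probability density $\rho_{0}\in X_{\alpha}$ is the initial condition of infinitely many solutions $\rho\in C([0,T];X_{\alpha})$. In particular, the continuity equation has a solution for every probability density $\rho_{0}$.

ii) Let $0<\alpha<1/2$. There is a probability density $\rho_{0}\in X_{\alpha}$ which has no solution of class $X_{\alpha}$.
\end{theorem}

The multiplicity of solutions is an instance of the following approximation property.

\begin{theorem}
\label{thm flexible}Let $0\leq\alpha<1$ and let $\sigma\in C([0,T];X_{\alpha})$ be any curve of probability densities with
\begin{equation}
\int_{B}\Vert\omega\Vert_{B}\,(\sigma_{0}+\sigma_{T})\,d\mu<\infty,\label{moment}
\end{equation}
a condition which always holds if $\alpha\geq1/2$. For every $\epsilon>0$ there is a solution $\rho\in C([0,T];X_{\alpha})$ such that
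\[
\rho_{0}=\sigma_{0},\qquad\rho_{T}=\sigma_{T},\qquad\sup_{t\in[0,T]}\Vert\rho_{t}-\sigma_{t}\Vert_{(\alpha)}\leq\epsilon.
\]
If $\alpha>0$ and $\sigma_{0},\sigma_{T}\in X_{1}$, one can also require $\int_{0}^{T}\Vert\rho_{t}\Vert_{(1)}^{\alpha}\,dt<\infty$.
\end{theorem}

So even $\rho_{0}=1$ can evolve into any bounded probability density, along a solution whose entropy is finite at almost every time. For $\alpha=1$ this is impossible. Let $(e_{n})$ be the real Fourier basis of $H$, let $\omega_{n}=\la\omega,e_{n}\ra$, and put
\[
\E(\omega)=\sum_{n\neq0}\frac{\omega_{n}^{2}-1}{|n|^{2}}\qquad\text{(convergence in }L^{2}(\mu)\text{)}.
\]
Up to the factor $8\pi^{2}$ this is the renormalized energy of \cite{ARH}. Invariant measures obtained by conditioning on $\E$, and particular solutions which preserve them, are studied in \cite{Cip} and \cite{FL}. The next result, proved in Section \ref{sec energy}, concerns all solutions, however they are obtained.

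\begin{theorem}
\label{thm energy}Let $\rho$ be a solution with $\int_{0}^{T}\Vert\rho_{t}\Vert_{(1)}\,dt<\infty$, for instance a solution of class LlogL. Then, for a.e. $t$, the law of $\E$ under $\rho_{t}\mu$ is equal to its law under $\rho_{0}\mu$.
\end{theorem}

Theorems \ref{thm flexible} and \ref{thm energy} show that the exponent $1$ is the exact threshold for energy conservation, both in the power of the logarithm and in the time integrability of the entropy. We also obtain a uniqueness statement, which covers the Gibbs and the energy conditional densities.

\begin{corollary}
\label{cor unique}Let $\rho_{0}\in X_{1}$ be a probability density which is a function of $\E$. If a solution satisfies $\int_{B}\rho_{t}\log\rho_{t}\,d\mu\leq\int_{B}\rho_{0}\log\rho_{0}\,d\mu$ for a.e. $t$, then $\rho_{t}=\rho_{0}$ for a.e. $t$.
\end{corollary}

We do not decide whether solutions of class LlogL are unique in general. Our counterexamples come arbitrarily close to that class in the scale $X_{\alpha}$, but do not reach it.

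\begin{remark}
The idea of the construction is the following. There is a pair $w$ of waves of frequency $\lambda$ and amplitude about $\lambda$ such that $b(w)$ is close to a prescribed Fourier mode. A small mass $\tau$, translated by $w/\sqrt{\tau}$, then carries a flux of order one in the direction of that mode. Its norm in $X_{\alpha}$ is at most of order $\tau(\lambda^{2}/\tau)^{\alpha}$, and this tends to zero with $\tau$ exactly when $\alpha<1$.
\end{remark}

Iterating such corrections is convex integration, in the sense of De Lellis and Sz\'{e}kelyhidi \cite{DLS}. It was applied to finite dimensional continuity equations in \cite{MS} and \cite{BCD}. There the vector field is built together with the density, whereas here it is given. We borrow the concentration in time, with its corrector, from Cheskidov and Luo \cite{CL}. Errors which are small only in very weak norms were exploited by Christ \cite{Ch}, and more recently in \cite{ABGN} and \cite{CH}.

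\section{Properties of $\la b(\omega),\phi\ra$ and of translations\label{sec nonlinear}}

Let $\Z=\mathbb{Z}^{2}\setminus\{0\}$. For $n\in\Z$ we set $e_{n}=\sqrt{2}\cos(2\pi n\cdot x)$ if $n$ is positive in the lexicographic order, and $e_{n}=\sqrt{2}\sin(2\pi n\cdot x)$ otherwise. We write $v_{n}=\la v,e_{n}\ra$ and $\wh{v}(k)=\la v,e^{-2\pi ik\cdot x}\ra$, and $\pi_{N}$ is the projection on the modes $|n|\leq N$. For $s\geq6$ we use the norm
\[
|v|_{s}=\sum_{n\in\Z}|n|^{-s}|v_{n}|.
\]
We have $|v|_{s}\leq C\Vert v\Vert_{B}$, and $|\la v,DF\ra|\leq C_{F,s}|v|_{s}$ for $F\in\mathcal{FC}_{b,T}^{1}$.

On trigonometric polynomials $b(h)=Q(h,h)$, where $Q$ is the symmetric bilinear map
\[
\wh{Q(h,w)}(k)=\sum_{p+q=k}c(p,q)\wh{h}(p)\wh{w}(q),\qquad c(p,q)=\frac{p\wedge q}{2}\Big(\frac{1}{|p|^{2}}-\frac{1}{|q|^{2}}\Big),
\]
and $p\wedge q=p_{1}q_{2}-p_{2}q_{1}$. The coefficient vanishes if $p$ and $q$ are parallel. If $k=p+q\neq0$, then $|p\wedge q|\leq|k|\min(|p|,|q|)$, $\big||p|^{2}-|q|^{2}\big|\leq2|k|\max(|p|,|q|)$ and $|q|\leq2|k||p|$. Therefore
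\begin{equation}
|c(p,q)|\leq\frac{|k|^{2}}{|p||q|}\leq\frac{2|k|^{3}}{|q|^{2}}.\label{bound c}
\end{equation}

\begin{lemma}
\label{lemma basic}i) For each $n$, the variables $b_{n}(\pi_{N}\omega)$ converge in $L^{2}(\mu)$ to an element $b_{n}$ of the second Wiener chaos, and
\[
\Vert b_{n}\Vert_{L^{2}(\mu)}\leq C|n|^{2},\qquad\Vert b_{n}-b_{n}\circ\pi_{N}\Vert_{L^{2}(\mu)}\leq C_{n}/N.
\]
In particular $\int_{B}|b|_{s}\,d\mu<\infty$.

ii) If $h,w$ are trigonometric polynomials, then $b(\omega+w)=b(\omega)+2Q(\omega,w)+b(w)$ for $\mu$-a.e. $\omega$, and
\[
\int_{B}|Q(\omega,w)|_{s}\,\mu(d\omega)\leq C\Vert w\Vert_{H^{-2}},\qquad|Q(h,w)|_{s}\leq C\Vert h\Vert_{H}\Vert w\Vert_{H^{-2}}.
\]

iii) If $Z$ is a real element of a second Wiener chaos and $\mathbb{E}Z^{2}\leq1$, then $\mathbb{E}e^{|Z|/4}\leq3$.
\end{lemma}

\begin{proof}
i) The terms of the sum which defines $\wh{b(\pi_{N}\omega)}(k)$ are centered, and they are orthogonal except for the symmetry between $p$ and $q$. So its second moment is $2\sum c(p,q)^{2}$, over $p+q=k$ with $|p|,|q|\leq N$. The claims follow from the first bound in (\ref{bound c}).

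ii) The identity holds for $\pi_{N}\omega$ when $N$ is large. It passes to the limit in probability because $\mu$ is quasi-invariant under translation by $w$. By the second bound in (\ref{bound c}), $\wh{Q(\omega,w)}(k)$ has $L^{2}(\mu)$ norm at most $C|k|^{3}\Vert w\Vert_{H^{-2}}$, and $|\wh{Q(h,w)}(k)|\leq C|k|^{3}\Vert h\Vert_{H}\Vert w\Vert_{H^{-2}}$. Finally $\sum|k|^{3-s}<\infty$.

iii) Write $Z=\sum a_{i}(\xi_{i}^{2}-1)$, with independent standard Gaussian variables $\xi_{i}$ and $2\sum a_{i}^{2}\leq1$. For $t=\pm1/4$ we have $\mathbb{E}e^{tZ}=\prod e^{-ta_{i}}(1-2ta_{i})^{-1/2}\leq\exp(2t^{2}\sum a_{i}^{2})\leq e^{1/16}$.
\end{proof}

\medskip

We set $\la b,\phi\ra=\sum_{n}b_{n}\phi_{n}$. This is the random variable of \cite{F} and \cite{DFR}: both are the double Wiener-It\^{o} integral of the symmetric kernel of the quadratic form $h\mapsto\la b(h),\phi\ra$, see \cite[Section 2.1]{FGL}. The next lemma provides the building blocks of the construction.

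\begin{lemma}
\label{lemma waves}Let $v=\pm e_{n}$. For each integer $\lambda\geq1$ there is a trigonometric polynomial $w_{\lambda}$ such that $b(w_{\lambda})-v$ is orthogonal to $e_{n}$ and
\[
\Vert w_{\lambda}\Vert_{H}\leq C\lambda,\qquad\Vert w_{\lambda}\Vert_{H^{-2}}\leq C\lambda^{-1},\qquad|w_{\lambda}|_{s}\leq C\lambda^{1-s},\qquad|b(w_{\lambda})-v|_{s}\leq C\lambda^{-s}.
\]
\end{lemma}

\begin{proof}
Write $v=\sqrt{2}\cos(2\pi n\cdot x+\vartheta)$. Put $\xi=n+(-n_{2},n_{1})$, $p=\lambda\xi+n$ and $q=-\lambda\xi$. Then $p+q=n$, $p\wedge q=-\lambda|n|^{2}$, $|q|^{2}=2\lambda^{2}|n|^{2}$ and $|p|^{2}=(2\lambda^{2}+2\lambda+1)|n|^{2}$. Hence
\[
c(p,q)=\frac{2\lambda+1}{4\lambda(2\lambda^{2}+2\lambda+1)}\geq\frac{1}{8\lambda^{2}}.
\]
Take $w_{\lambda}=A\cos(2\pi p\cdot x+\vartheta)+A\cos(2\pi q\cdot x)$ with $A^{2}=\sqrt{2}/c(p,q)$. Since $c(p,-q)=-c(p,q)$, we find
\[
b(w_{\lambda})=v-\sqrt{2}\cos(2\pi(p-q)\cdot x+\vartheta).
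\]
The frequencies $p$, $q$ and $p-q$ have length greater than $\lambda|n|$, and $A\leq C\lambda$. All the claims follow.
\end{proof}

\medskip

As a first consequence, almost every point can be moved, by a short translation, to a point where the drift is small.

\begin{lemma}
\label{lemma slow}There are disjoint Borel sets $A_{j}$ with $\mu(\bigcup_{j}A_{j})=1$, and trigonometric polynomials $W_{j}$, such that $|W_{j}|_{s}\leq1$ and $|b(\omega+W_{j})|_{s}\leq1$ for $\omega\in A_{j}$.
\end{lemma}

\begin{proof}
Let $v=\sum_{i=1}^{l}a_{i}v^{i}$, with rational $a_{i}>0$ and $v^{i}\in\{\pm e_{n}\}$. Let $w^{i}$ be the polynomial of Lemma \ref{lemma waves} for $v^{i}$ and $\lambda_{i}=\lambda^{i}$, and put $W=\sum\sqrt{a_{i}}\,w^{i}$. Then
\[
b(\omega+W)-b(\omega)-v=2Q(\omega,W)+\sum_{i}a_{i}(b(w^{i})-v^{i})+2\sum_{i<j}\sqrt{a_{i}a_{j}}\,Q(w^{i},w^{j}).
\]
By Lemmas \ref{lemma basic} and \ref{lemma waves}, $|Q(w^{i},w^{j})|_{s}\leq C\lambda_{i}/\lambda_{j}$. So, as $\lambda\rightarrow\infty$, we have $|W|_{s}\rightarrow0$ and $|b(\omega+W)-b(\omega)-v|_{s}\rightarrow0$ in $L^{1}(\mu)$, hence almost surely along a subsequence. There are countably many $v$, and for a.e. $\omega$ one of them satisfies $|b(\omega)+v|_{s}<1/2$. Enumerate all the polynomials $W$ so obtained which have $|W|_{s}\leq1$. Let $A_{j}$ be the set where $j$ is the first index with $|b(\omega+W_{j})|_{s}\leq1$.
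\end{proof}

\medskip

For a trigonometric polynomial $W$ and $f\in L^{1}(\mu)$ we define
\[
D_{W}=e^{\la\omega,W\ra-\Vert W\Vert_{H}^{2}/2},\qquad S_{W}f=f(\cdot-W)D_{W},\qquad\overline{S}_{W}f=\int_{0}^{1}S_{rW}f\,dr.
\]
By the Cameron-Martin theorem, $S_{W}f$ is the density of the measure $f\mu$ translated by $W$. Thus $S_{W}$ and $\overline{S}_{W}$ are contractions of $L^{1}(\mu)$, and for every cylinder function $G$
\begin{equation}
\int_{B}G\,(S_{W}f-f)\,d\mu=\int_{B}\big(G(\omega+W)-G(\omega)\big)f\,d\mu=\int_{B}\la W,DG\ra\,\overline{S}_{W}f\,d\mu.\label{shift}
\end{equation}
Since $\log(e+e^{x})\leq2+|x|$, Jensen's inequality gives
\[
\int_{B}\Phi_{\alpha}(D_{W})\,d\mu\leq\int_{B}\big(2+|\la\omega,W\ra|+\tfrac{1}{2}\Vert W\Vert_{H}^{2}\big)^{\alpha}d\mu\leq(2+\Vert W\Vert_{H})^{2\alpha}.
\]
By convexity of $\Phi_{\alpha}$ we deduce
\begin{equation}
\Vert D_{W}\Vert_{(\alpha)}\leq(2+\Vert W\Vert_{H})^{2\alpha}.\label{cost}
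\end{equation}
We also need to invert the divergence. For this we use the Gaussian rotation of Maurey and Pisier \cite{P}.

\begin{lemma}
\label{lemma rotation}If $\int_{B}(1+|\omega|_{s})|f|\,d\mu<\infty$, the field
\[
\mathcal{V}f(\omega)=-\int_{0}^{\pi/2}\int_{B}\eta\,f(\omega\cos\vartheta-\eta\sin\vartheta)\,\mu(d\eta)\,d\vartheta
\]
satisfies $\int_{B}|\mathcal{V}f|_{s}\,d\mu\leq C\int_{B}(1+|\omega|_{s})|f|\,d\mu$ and, for every cylinder function $G$,
\[
\int_{B}G\Big(f-\int_{B}f\,d\mu\Big)d\mu=\int_{B}\la\mathcal{V}f,DG\ra\,d\mu.
\]
\end{lemma}

\begin{proof}
The left hand side is $\iint(G(x)-G(y))f(x)\mu(dx)\mu(dy)$. With $\omega=x\cos\vartheta+y\sin\vartheta$ and $\eta=-x\sin\vartheta+y\cos\vartheta$ we have $G(y)-G(x)=\int_{0}^{\pi/2}\la\eta,DG(\omega)\ra\,d\vartheta$. The map $(x,y)\mapsto(\omega,\eta)$ preserves $\mu\otimes\mu$, which gives the identity. The estimate follows from the same change of variables and from $|\eta|_{s}\leq|x|_{s}+|y|_{s}$.
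\end{proof}

\section{Proof of Theorems \ref{main thm} and \ref{thm flexible}\label{sec existence}}

\subsection{Approximate problem}

In this subsection and in the next one we fix
\[
\alpha\in(0,1),\qquad\text{an integer }m>\frac{2}{1-\alpha},\qquad s=m^{2}+2.
\]
Note that $m\geq3$. A \textit{flux} is a family $R=(R_{n})_{n\in\Z}$ of measurable functions on $[0,T]\times B$ with
\[
\Vert R\Vert:=\int_{0}^{T}\int_{B}|R|_{s}\,d\mu\,dt<\infty.
\]
Let $\theta\in C([0,T];L^{1}(\mu))$, of any sign. We say that $\theta$ \textit{has the defect} $R$ if $R$ is a flux, if
\[
J(\theta):=\int_{0}^{T}\int_{B}|b|_{s}|\theta_{t}|\,d\mu\,dt<\infty,
\]
and if for all $F\in\mathcal{FC}_{b,T}^{1}$
\begin{equation}
\int_{0}^{T}\int_{B}\big(\partial_{t}F+\la b,DF\ra\big)\theta_{t}\,d\mu\,dt+\int_{B}F(0,\cdot)\theta_{0}\,d\mu=\int_{0}^{T}\int_{B}\la R,DF\ra\,d\mu\,dt.\label{defect}
\end{equation}
This relation is linear in $(\theta,R)$. A nonnegative $\theta$ with defect $0$ is a solution in the sense of Definition \ref{def solution}.

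We shall find defects as follows. Suppose that $J(\theta)<\infty$, that $t\mapsto\theta_{t}$ is the integral of a function $\partial_{t}\theta\in L^{1}([0,T]\times B)$, and that for some flux $V$
\begin{equation}
\int_{B}G\,\partial_{t}\theta_{t}\,d\mu=\int_{B}\la V_{t},DG\ra\,d\mu\quad\text{for a.e. }t\text{ and all cylinder functions }G.\label{criterion}
\end{equation}
Then an integration by parts in time shows that $\theta$ has the defect $b\theta-V$.

The main step is that any defect can be almost cancelled by a small perturbation with a uniformly small negative part.

\begin{lemma}
\label{lemma step}Let $R$ be a flux, let $c:(0,T)\rightarrow(0,1]$ be continuous, and let $\epsilon>0$. There are $\theta^{\sharp},\theta^{\flat}\in C([0,T];X_{1})$, vanishing for $t$ near $0$ and $T$, such that
\begin{gather*}
\theta^{\sharp}\geq0,\qquad|\theta_{t}^{\flat}|\leq\epsilon\,c(t),\qquad J(\theta^{\sharp})\leq\Vert R\Vert+\epsilon,\\
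\sup_{t}\Vert\theta_{t}^{\sharp}\Vert_{(\alpha)}\leq\epsilon,\qquad\int_{0}^{T}\Vert\theta_{t}^{\sharp}\Vert_{(1)}^{\alpha}\,dt\leq\epsilon,
\end{gather*}
and $\theta^{\sharp}+\theta^{\flat}$ has a defect $R^{\prime}$ with $\Vert R+R^{\prime}\Vert\leq\epsilon$.
\end{lemma}

\begin{proof}
\textbf{Step 1}: Call a flux \textit{elementary} if it has the form $gv$, where $v=\pm e_{n}$ and $g\geq0$ is a smooth compactly supported function of $t\in(0,T)$ and of finitely many coordinates, among them $\omega_{n}$. Discard all but finitely many components of $R$, and approximate the positive and negative parts of the others in $L^{1}$. This gives finitely many elementary fluxes with
\[
\Big\Vert R+\sum g_{i}v_{i}\Big\Vert\leq\epsilon/2,\qquad\sum\Vert g_{i}v_{i}\Vert\leq\Vert R\Vert+\epsilon/2.
\]
All the quantities to be estimated are subadditive. So it is enough to treat the case $R=-gv$, with arbitrary $\epsilon$. Below, constants may depend on $g,v,m,T$. The function $g^{\ast}=\la\omega,v\ra g-\partial_{v}g$ is smooth and bounded, and Gaussian integration by parts gives
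\begin{equation}
\int_{B}\la v,DG\ra g\,d\mu=\int_{B}Gg^{\ast}\,d\mu\label{ibp}
\end{equation}
for every cylinder function $G$. The same holds for $\partial_{t}g$ and $\partial_{t}g^{\ast}$.

\textbf{Step 2}: Let $\lambda$ be a large integer, take $w_{\lambda}$ from Lemma \ref{lemma waves}, and put
\[
\tau=\lambda^{-2m^{2}},\qquad W=\tau^{-1/2}w_{\lambda}.
\]
Then $\Vert W\Vert_{H}\leq C\lambda^{m^{2}+1}$ and, by the choice of $s$, $|W|_{s}\leq C/\lambda$. By Lemma \ref{lemma basic},
\[
\tau b(\omega+W)=v+r(\omega),\qquad r(\omega)=b(w_{\lambda})-v+2\tau^{1/2}Q(\omega,w_{\lambda})+\tau b(\omega),
\]
and $\int_{B}|r|_{s}\,d\mu\rightarrow0$ as $\lambda\rightarrow\infty$.

Fix $\chi\in C_{c}^{\infty}(0,1)$ with $\chi\geq0$ and $\int\chi=1$. Let $y$ be the function of period $1/\lambda$ which is equal to $\lambda^{m}\chi(\lambda^{m+1}t)$ on $[0,1/\lambda]$, and let $Y(t)=\int_{0}^{t}(y-1)$. The mean of $y$ is $1$, and
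\[
|Y|\leq1/\lambda,\qquad0\leq y\leq C\lambda^{m},\qquad|y^{\prime}|\leq C\lambda^{2m+1}.
\]
The support of $y$ in $[0,T]$ has measure at most $C\lambda^{-m}$. We define
\[
\theta^{\sharp}=\tau y\,S_{W}g,\qquad\theta^{\flat}=-\tau yg+Yg^{\ast}.
\]
Since $|S_{W}f|\leq\Vert f\Vert_{\infty}D_{W}$, both functions are Lipschitz continuous in $t$ with values in $X_{1}$.

\textbf{Step 3}: We compute the defect. For fixed $t$, apply (\ref{ibp}) to $F(t,\cdot+W)-F(t,\cdot)$ and then use (\ref{shift}). This gives
\begin{align*}
\int_{B}\la b,DF\ra\,\tau S_{W}g\,d\mu&=\int_{B}\la v+r(\omega),DF(t,\omega+W)\ra\,g\,d\mu\\
&=\int_{B}\big\la gv+W\,\overline{S}_{W}g^{\ast}+S_{W}(gr),DF\big\ra\,d\mu,
\end{align*}
where $S_{W}$ acts on each component of $gr$. An integration by parts in time and (\ref{shift}) give
\[
\int_{0}^{T}\int_{B}\partial_{t}F\,\tau y(S_{W}g-g)\,d\mu\,dt=-\tau\int_{0}^{T}\int_{B}\big\la W\,\overline{S}_{W}\partial_{t}(yg),DF\big\ra\,d\mu\,dt.
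\]
In the same way, by (\ref{ibp}),
\[
\int_{0}^{T}\int_{B}\partial_{t}F\,Yg^{\ast}\,d\mu\,dt=-\int_{0}^{T}\int_{B}\big\la\big((y-1)g+Y\partial_{t}g\big)v,DF\big\ra\,d\mu\,dt.
\]
Adding up, (\ref{defect}) holds for $\theta^{\sharp}+\theta^{\flat}$ with
\[
R^{\prime}=gv+yS_{W}(gr)+W\,\overline{S}_{W}\big(yg^{\ast}-\tau\partial_{t}(yg)\big)-Y(\partial_{t}g)v+\theta^{\flat}b.
\]

\textbf{Step 4}: Let $\lambda\rightarrow\infty$. The function $\theta^{\flat}$ tends to zero uniformly and is supported in a fixed compact interval of $(0,T)$. Hence eventually $|\theta_{t}^{\flat}|\leq\epsilon c(t)$. Since $\int_{0}^{T}y\,dt\leq T+1$,
\[
\Vert R^{\prime}-gv\Vert\leq C\Big(\int_{B}|r|_{s}\,d\mu+|W|_{s}(1+\tau\lambda^{2m+1})+\lambda^{-1}+\Vert\theta^{\flat}\Vert_{\infty}\Big)\rightarrow0.
\]
Since $y\rightarrow1$ in the sense of distributions,
\[
J(\theta^{\sharp})=\int_{0}^{T}\int_{B}y\,|v+r|_{s}\,g\,d\mu\,dt\rightarrow\Vert gv\Vert.
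\]
Finally we use (\ref{cost}) and $m(1-\alpha)>2$. On the one hand,
\[
\sup_{t}\Vert\theta_{t}^{\sharp}\Vert_{(\alpha)}\leq C\lambda^{m-2m^{2}+2\alpha(m^{2}+1)}\leq C\lambda^{2-3m}\rightarrow0.
\]
On the other hand $\Vert\theta_{t}^{\sharp}\Vert_{(1)}\leq C\lambda^{2}y(t)$, so that
\[
\int_{0}^{T}\Vert\theta_{t}^{\sharp}\Vert_{(1)}^{\alpha}\,dt\leq C\lambda^{2\alpha-m(1-\alpha)}\rightarrow0.
\]
A large $\lambda$ therefore has all the required properties.
\end{proof}

\subsection{From an approximate solution to a solution}

\begin{proposition}
\label{prop exact}Assume that $\sigma\in C([0,T];L^{1}(\mu))$ has a defect, and that $\sigma_{t}\geq c(t)$ $\mu$-a.e. for all $t\in(0,T)$, where $c:(0,T)\rightarrow(0,1]$ is continuous. For every $\epsilon\in(0,1)$ there is a solution $\rho$ with $\rho_{0}=\sigma_{0}$, $\rho_{T}=\sigma_{T}$, $J(\rho)<\infty$, $\rho-\sigma\in C([0,T];X_{\alpha})$ and
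\[
\sup_{t}\Vert\rho_{t}-\sigma_{t}\Vert_{(\alpha)}\leq3\epsilon,\qquad\int_{0}^{T}\Vert\rho_{t}-\sigma_{t}\Vert_{(1)}^{\alpha}\,dt<\infty.
\]
\end{proposition}

\begin{proof}
Let $R^{0}$ be the defect of $\sigma$ and let $\epsilon_{j}=2^{-j}\epsilon$. For $j\geq1$, apply Lemma \ref{lemma step} to $R^{j-1}$, $c$ and $\epsilon_{j}$. We obtain functions $\theta^{\sharp,j}$, $\theta^{\flat,j}$ and a flux $R^{j}$ with $\Vert R^{j}\Vert\leq\epsilon_{j}$, such that
\[
\rho^{j}=\sigma+\sum_{i\leq j}(\theta^{\sharp,i}+\theta^{\flat,i})
\]
has the defect $R^{j}$. As $\Vert1\Vert_{(\alpha)}\leq2$, the series converges in $C([0,T];X_{\alpha})$ and its norm is at most $3\epsilon$. Let $\rho$ be the limit of $\rho^{j}$. It agrees with $\sigma$ at $0$ and $T$. It is nonnegative, because $\theta^{\sharp,i}\geq0$ and $\sum_{i}|\theta_{t}^{\flat,i}|\leq c(t)$. Moreover
\[
J(\theta^{\sharp,j})+J(\theta^{\flat,j})\leq\Vert R^{j-1}\Vert+C\epsilon_{j}
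\]
is summable. Hence $J(\rho)<\infty$ and $J(\rho-\rho^{j})\rightarrow0$. We can thus pass to the limit in (\ref{defect}), and $\rho$ has the defect $0$. The last estimate follows from the subadditivity of $x\mapsto x^{\alpha}$.
\end{proof}

\subsection{Construction of solutions}

When the exponent in the statement to be proved is $0$, we apply Proposition \ref{prop exact} with the exponent $1/2$ and use $\Vert\cdot\Vert_{(0)}\leq\Vert\cdot\Vert_{(1/2)}$.

\subsubsection{First case: densities with a finite first moment\label{sec first case}}

We prove Theorem \ref{thm flexible}. By Fernique's theorem, $e^{a\Vert\omega\Vert_{B}^{2}}\in L^{2}(\mu)$ for some $a>0$. The elementary inequality
\[
xz\leq xe^{ax^{2}}+a^{-1/2}z\log^{1/2}(e+z),\qquad x,z\geq0,
\]
then shows that (\ref{moment}) holds whenever $\alpha\geq1/2$.

Bounded probability densities are dense among the probability densities of $X_{\alpha}$. So there is a polygonal curve $\sigma^{1}$ of probability densities, uniformly within $\epsilon/3$ of $\sigma$ in $X_{\alpha}$, which has endpoints $\sigma_{0},\sigma_{T}$ and bounded interior vertices. With $M=1+\sigma_{0}+\sigma_{T}$ we have $\sigma_{t}^{1}+|\partial_{t}\sigma_{t}^{1}|\leq CM$. For $\gamma>0$ put
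\[
\zeta_{t}=\exp\big(-\gamma\min(t,T-t)(1+|b|_{s})\big),\qquad c(t)=\int_{B}(1-\zeta_{t})\sigma_{t}^{1}\,d\mu,\qquad\sigma_{t}^{2}=\zeta_{t}\sigma_{t}^{1}+c(t).
\]
By dominated convergence $\sigma^{2}\in C([0,T];X_{\alpha})$, and for small $\gamma$ it is uniformly within $\epsilon/3$ of $\sigma^{1}$. It has the same endpoints, and $c$ is continuous and positive on $(0,T)$.

For a.e. $\omega$ we have
\[
\int_{0}^{T}|b|_{s}\,\zeta_{t}\,dt\leq2/\gamma,\qquad\int_{0}^{T}|\partial_{t}\zeta_{t}|\,dt\leq2.
\]
The first bound gives $J(\sigma^{2})<\infty$. The second one shows that $f=\partial_{t}(\zeta\sigma^{1})$ satisfies $\int_{0}^{T}|f_{t}|\,dt\leq CM$. Now $\partial_{t}\sigma_{t}^{2}=f_{t}-\int_{B}f_{t}\,d\mu$. By (\ref{moment}) and Lemma \ref{lemma rotation}, $V_{t}=\mathcal{V}f_{t}$ is a flux which satisfies (\ref{criterion}). So $\sigma^{2}$ has a defect, and Proposition \ref{prop exact} gives the required solution. If $\sigma_{0},\sigma_{T}\in X_{1}$, then $\sigma^{2}$ is bounded in $X_{1}$, and the last assertion of Theorem \ref{thm flexible} follows as well.

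Theorem \ref{main thm}(i) for $1/2\leq\alpha<1$ is a consequence: take for $\sigma$ the segment from $\rho_{0}$ to an arbitrary bounded probability density.

\subsubsection{General case: $\rho_{0}$ of class $L^{1}$\label{sec general case}}

Let $\rho_{0}\in L^{1}(\mu)$ be nonnegative, with $0<\int_{B}\rho_{0}\,d\mu\leq1$. No moment is available now, so the mass cannot be moved far. Instead we move it to nearby points where the drift is small. Take $A_{j},W_{j}$ from Lemma \ref{lemma slow}, and put
\begin{gather*}
f=\min(\rho_{0},1),\qquad h=\rho_{0}-f,\qquad\zeta_{t}=e^{-t(1+|b|_{s})},\qquad c(t)=\int_{B}(1-\zeta_{t})f\,d\mu,\\
\sigma_{t}=\zeta_{t}\rho_{0}+c(t)+\sum_{j}S_{W_{j}}\big(1_{A_{j}}(1-\zeta_{t})h\big).
\end{gather*}
Then $\sigma\in C([0,T];L^{1}(\mu))$, $\sigma_{0}=\rho_{0}$, and $\sigma_{t}\geq c(t)>0$ for $t>0$. Since $\int_{0}^{T}|b|_{s}\zeta_{t}\,dt\leq1$ and $|b(\omega+W_{j})|_{s}\leq1$ on $A_{j}$,
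\[
J(\sigma)\leq1+T\int_{B}|b|_{s}\,d\mu+T<\infty.
\]
Let $\eta_{t}=-\partial_{t}\zeta_{t}\geq0$, so that $\int_{0}^{T}\eta_{t}\,dt\leq1$. By Lemma \ref{lemma rotation} and (\ref{shift}), the curve $\sigma$ satisfies (\ref{criterion}) with
\[
V_{t}=-\mathcal{V}(\eta_{t}f)+\sum_{j}W_{j}\,\overline{S}_{W_{j}}(1_{A_{j}}\eta_{t}h).
\]
This is a flux, because $f\leq1$ and $|W_{j}|_{s}\leq1$. Proposition \ref{prop exact} yields a solution in $C([0,T];L^{1}(\mu))$ with initial condition $\rho_{0}$.

To obtain infinitely many, apply this result to $\rho_{0}-f/2$. Then add any of the infinitely many solutions starting from the bounded function $f/2$, which are given by the first case after normalization. This completes the proof of Theorem \ref{main thm}(i).

\subsection{Non-existence for $0<\alpha<1/2$}

We prove Theorem \ref{main thm}(ii). Fix $n\in\Z$. By Lemma \ref{lemma waves} there is a trigonometric polynomial $h$ with $b_{n}(h)=1$. By (\ref{bound c}), $b_{n}$ extends from trigonometric polynomials to a bounded quadratic form on $H$. So there is $r>0$ such that $b_{n}(h^{\prime})\geq1/2$ whenever $\Vert h^{\prime}-h\Vert_{H}\leq r$. Put
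\[
\rho_{0}=\sum_{j\geq1}p_{j}D_{2^{j}h},\qquad p_{j}=a\,4^{-\alpha j}j^{-2},
\]
where $a$ is such that $\sum p_{j}=1$. By (\ref{cost}), $\rho_{0}\in X_{\alpha}$. Assume that $\rho$ is a solution of class $X_{\alpha}$ with this initial condition.

\textbf{Step 1}: The mass of the $j$-th term stays near $2^{j}h$. The map $\phi\mapsto\la b,\phi\ra$ is continuous from $C^{\infty}(\T)$ to $L^{2}(\mu)$, and by (\ref{integrability}) it takes values in $L^{1}(\rho\,d\mu\,dt)$. As a map into the latter space it has closed graph, so it is continuous. Hence, for some $k$,
\[
\int_{0}^{T}\int_{B}|b_{n^{\prime}}|\,\rho_{t}\,d\mu\,dt\leq C|n^{\prime}|^{k}\qquad\text{for all }n^{\prime}\in\Z.
\]
Let $N_{j}=j^{4/\alpha}$ and $G_{j}(\omega)=\psi(\Vert2^{-j}\pi_{N_{j}}\omega-h\Vert_{H})$, where $\psi$ is smooth, $0\leq\psi\leq1$, $\psi=1$ on $[0,r/2]$ and $\psi=0$ on $[r,\infty)$. This is a cylinder function of the modes $|n^{\prime}|\leq N_{j}$, and its partial derivatives are bounded by $C2^{-j}$. Since $\int_{B}\Vert\pi_{N}\omega\Vert_{H}^{2}\,d\mu\leq CN^{2}$, we have $\int_{B}G_{j}D_{2^{j}h}\,d\mu\rightarrow1$. So (\ref{weak}) gives, for large $j$ and a.e. $t$,
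\[
\int_{B}G_{j}\rho_{t}\,d\mu\geq\int_{B}G_{j}\rho_{0}\,d\mu-CN_{j}^{k+2}2^{-j}\geq p_{j}/2.
\]
The last inequality uses $2\alpha<1$.

\textbf{Step 2}: The high modes cannot cancel the drift there. Where $G_{j}>0$ we have $b_{n}(\pi_{N_{j}}\omega)\geq4^{j}/2$. Let $U_{j}=\{|b_{n}-b_{n}\circ\pi_{N_{j}}|>4^{j-1}\}$. By Lemma \ref{lemma basic}(i) and (iii), there is $a^{\prime}>0$ such that $\mu(U_{j})\leq\epsilon_{j}:=3\exp(-a^{\prime}N_{j}4^{j})$. We split $U_{j}$ according to whether $\rho_{t}\leq\epsilon_{j}^{-1/2}$ or not. For large $j$ and a.e. $t$ this gives
\[
\int_{U_{j}}\rho_{t}\,d\mu\leq\epsilon_{j}^{1/2}+\frac{\int_{B}\Phi_{\alpha}(\rho_{t})\,d\mu}{\log^{\alpha}(\epsilon_{j}^{-1/2})}\leq C(N_{j}4^{j})^{-\alpha}=C4^{-\alpha j}j^{-4}\leq p_{j}/4.
\]
On $\{G_{j}>0\}\setminus U_{j}$ we have $b_{n}\geq4^{j-1}$. Therefore
\[
\int_{0}^{T}\int_{B}|b_{n}|\,\rho_{t}\,d\mu\,dt\geq T4^{j-2}p_{j}\rightarrow\infty,
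\]
which contradicts (\ref{integrability}). Theorem \ref{main thm} is proved.

\begin{remark}
\label{rem constant mode}In \cite{DFR} the white noise has one more coordinate, $z=\la\omega,1\ra$, which does not enter $b$. The existence statements carry over, with $z$ as a parameter. In Sections \ref{sec first case} (with $\sigma^{1}\equiv\rho_{0}$) and \ref{sec general case}, replace the means by conditional expectations given $z$, and apply Lemma \ref{lemma rotation} for each $z$. The lower bound becomes a function $c(t,z)$, and the defect vanishes on the fibres without mass. In Step 1 of Lemma \ref{lemma step}, multiply $g$ by the indicator of a set of $z$ on which $c$ is bounded away from zero over the time support of $g$; no derivative in $z$ is ever taken. Theorems \ref{main thm}(ii) and \ref{thm energy} carry over by integrating $z$ out.
\end{remark}

\begin{remark}
Suppose that only trigonometric polynomials $\phi_{j}$ are admitted in Definition \ref{def solution}, as in \cite{FGL}. Then any two bounded probability densities are joined by a solution in $C([0,T];L^{\Psi})$, for every Young function with $\Psi(r)=o(r\log r)$ at infinity. Indeed, $\Psi(r)\leq\epsilon\Phi_{1}(r)+C_{\epsilon}r$ for each $\epsilon>0$. With $W=\tau^{-1/2}w_{\lambda}$ and $\lambda\tau\leq1$, this gives $\int_{B}\Psi(\lambda\tau D_{W})\,d\mu\leq C\epsilon\lambda^{3}+C_{\epsilon}\lambda\tau$. So there is $\tau(\lambda)\leq1/\lambda$ with $\Vert\tau D_{W}\Vert_{L^{\Psi}}\leq1/\lambda$. Replace the weights $|n|^{-s}$ by positive decreasing weights $a(|n|)\leq|n|^{-6}$ such that $\lambda\tau(\lambda)^{-1/2}a(\lambda)\rightarrow0$; for these test functions any positive weights are admissible. Then repeat Lemma \ref{lemma step} and Proposition \ref{prop exact} with $y=1$ and $Y=0$, without the estimates in $X_{1}$.
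\end{remark}

\begin{remark}
The superposition principle in $\mathbb{R}^{\infty}$ \cite[Theorem 7.1]{AT} says that a weakly continuous probability solution of a continuity equation, whose drift has integrable components, is the family of time marginals of a law on integral curves. Each of our solutions is thus the density of a process with $\omega_{n}(t)=\omega_{n}(0)+\int_{0}^{t}b_{n}(\omega(r))\,dr$ for all $n$. Hence the Euler equations with white noise initial condition have no uniqueness in law among processes with absolutely continuous marginals. Since $J(\rho)<\infty$, the paths are continuous for $|\cdot|_{s}$. We do not claim that they are continuous in $B$.
\end{remark}

\section{Proof of Theorem \ref{thm energy}\label{sec energy}}

\subsection{Energy flux for a logarithmic cut-off}

For $L\geq1$ we set
\[
\kappa(k)=\Big(1-\frac{\log|k|}{L}\Big)_{+}^{2},\qquad\E_{L}=\sum_{n}\kappa(n)\frac{\omega_{n}^{2}-1}{|n|^{2}},\qquad\Pi_{L}=\sum_{n}\kappa(n)\frac{\omega_{n}b_{n}}{|n|^{2}}.
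\]
These are finite sums, and $\E_{L}\rightarrow\E$ in $L^{2}(\mu)$ as $L\rightarrow\infty$. The energy flux $\Pi_{L}$ is cubic in $\omega$, so we cannot integrate it directly against a density of class LlogL. But on the sets where $\E_{L}$ is bounded it is exponentially integrable, and small.

\begin{lemma}
\label{lemma flux}For every $r>0$ there is $a_{r}>0$ such that, for all $L\geq1$,
\[
\int_{\{|\E_{L}|\leq r\}}\exp\big(a_{r}\sqrt{L}\,|\Pi_{L}|\big)\,d\mu\leq3.
\]
\end{lemma}

\begin{proof}
By Fatou's lemma we may replace $b_{n}$ by $b_{n}\circ\pi_{N}$ in $\Pi_{L}$, with $N\geq e^{L}$, provided the bound does not depend on $N$. All the sums below are then over frequencies of length at most $N$.

\textbf{Step 1}: For $k+p+q=0$ we have $p\wedge q=q\wedge k=k\wedge p$. Symmetrizing, we get $\Pi_{L}=\sum_{k+p+q=0}\Gamma(k,p,q)\wh{\omega}(k)\wh{\omega}(p)\wh{\omega}(q)$ with the symmetric coefficient
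\begin{align*}
\Gamma(k,p,q)&=\frac{p\wedge q}{6|k|^{2}|p|^{2}|q|^{2}}\Big[\kappa(k)(|q|^{2}-|p|^{2})+\kappa(p)(|k|^{2}-|q|^{2})+\kappa(q)(|p|^{2}-|k|^{2})\Big]\\
&=\frac{p\wedge q}{6|k|^{2}|p|^{2}|q|^{2}}\Big[(\kappa(k)-\kappa(q))(|q|^{2}-|p|^{2})+(\kappa(p)-\kappa(q))(|k|^{2}-|q|^{2})\Big].
\end{align*}
Assume $|k|\leq|p|\leq|q|$. Then $|q|-|p|\leq|k|$, so that
\[
|q|^{2}-|p|^{2}\leq3|k||p|,\qquad|q|^{2}-|k|^{2}\leq4|p|^{2},\qquad|p\wedge q|\leq|k||p|.
\]
As a function of $\log|k|$, $\sqrt{\kappa}$ is nonincreasing and has Lipschitz constant $1/L$. Hence
\[
0\leq\kappa(k)-\kappa(q)\leq\frac{2\sqrt{\kappa(k)}}{L}\log\frac{|q|}{|k|},\qquad0\leq\kappa(p)-\kappa(q)\leq\frac{2\sqrt{\kappa(k)}}{L}\,\frac{|k|}{|p|}.
\]
It follows that
\[
|\Gamma(k,p,q)|\leq\frac{C\sqrt{\kappa(k)}}{L|q|^{2}}\Big(1+\log\frac{|q|}{|k|}\Big).
\]
Now put the shortest frequency first. Let $\Gamma^{\prime}(k,p,q)=3\Gamma(k,p,q)/\nu$ if $|k|\leq\min(|p|,|q|)$, where $\nu$ is the number of shortest vectors among $k,p,q$, and let $\Gamma^{\prime}=0$ otherwise. Then $\Pi_{L}=\sum\Gamma^{\prime}(k,p,q)\wh{\omega}(k)\wh{\omega}(p)\wh{\omega}(q)$. The coefficient $\Gamma^{\prime}$ is real, symmetric in $p,q$, and unchanged when all three signs are reversed. Summing over dyadic shells,
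\begin{equation}
\sum_{p}\Gamma^{\prime}(k,p,-k-p)^{2}\leq\frac{C\kappa(k)}{L^{2}}\sum_{|p|\geq|k|}\frac{(1+\log(|p|/|k|))^{2}}{|p|^{4}}\leq\frac{C\kappa(k)}{L^{2}|k|^{2}}.\label{HS}
\end{equation}

\textbf{Step 2}: We decouple by a random partition, a standard device (see \cite{BT}). Let $I$ be a random set of frequencies which contains each pair $\{k,-k\}$ independently with probability $1/2$. Put
\[
\Pi^{I}=\sum_{k\in I,\ p,q\notin I}\Gamma^{\prime}(k,p,q)\wh{\omega}(k)\wh{\omega}(p)\wh{\omega}(q),\qquad K^{I}=\sum_{k\in I}\kappa(k)\frac{|\wh{\omega}(k)|^{2}}{|k|^{2}},
\]
always with $k+p+q=0$. If $\Gamma^{\prime}(k,p,q)\neq0$, no two of $k,p,q$ are parallel. So $\Pi_{L}$ is $8$ times the average of $\Pi^{I}$ over $I$.

Fix $I$ and condition on the modes in $I$. Then $\Pi^{I}$ is a real centered quadratic form in the other modes. By (\ref{HS}) its variance is at most $CL^{-2}K^{I}$. Moreover, on $\{|\E_{L}|\leq r\}$,
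\[
K^{I}\leq\E_{L}+\sum_{k}\kappa(k)|k|^{-2}\leq C_{r}L.
\]
The event $\{K^{I}\leq C_{r}L\}$ depends only on the modes in $I$, and on it the conditional variance is at most $CC_{r}/L$. Lemma \ref{lemma basic}(iii) thus gives, for a suitable $a_{r}>0$ and every $I$,
\[
\int_{\{|\E_{L}|\leq r\}}e^{8a_{r}\sqrt{L}|\Pi^{I}|}\,d\mu\leq\int_{\{K^{I}\leq C_{r}L\}}e^{8a_{r}\sqrt{L}|\Pi^{I}|}\,d\mu\leq3.
\]
We conclude by averaging over $I$ and using Jensen's inequality.
\end{proof}

\subsection{Passage to the limit}

Let $\psi\in C^{1}(\mathbb{R})$ have support in $[-r,r]$. Then $G=\psi(\E_{L})$ is a cylinder function, since it is a compactly supported $C^{1}$ function of the coordinates $\omega_{n}$ with $|n|<e^{L}$. We have $\la b,DG\ra=2\psi^{\prime}(\E_{L})\Pi_{L}$. Apply the inequality $xz\leq e^{x}+\Phi_{1}(z)$ with $x=a_{r}\sqrt{L}|\Pi_{L}|$ and $z=\rho_{t}/\Vert\rho_{t}\Vert_{(1)}$, and integrate over $\{|\E_{L}|\leq r\}$. By Lemma \ref{lemma flux},
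\[
\int_{B}|\la b,DG\ra|\,\rho_{t}\,d\mu\leq\frac{8\Vert\psi^{\prime}\Vert_{\infty}}{a_{r}\sqrt{L}}\,\Vert\rho_{t}\Vert_{(1)}.
\]
Hence (\ref{weak}) gives, for a.e. $t$ and all integers $L\geq1$,
\[
\Big|\int_{B}\psi(\E_{L})(\rho_{t}-\rho_{0})\,d\mu\Big|\leq\frac{C_{\psi}}{\sqrt{L}}\int_{0}^{T}\Vert\rho_{t^{\prime}}\Vert_{(1)}\,dt^{\prime}.
\]
The functions $\psi(\E_{L})$ are uniformly bounded and converge to $\psi(\E)$ in probability. Letting $L\rightarrow\infty$ we get
\[
\int_{B}\psi(\E)\rho_{t}\,d\mu=\int_{B}\psi(\E)\rho_{0}\,d\mu\qquad\text{for a.e. }t.
\]
A countable family of functions $\psi$ determines finite measures on $\mathbb{R}$, so Theorem \ref{thm energy} is proved.

\medskip

\begin{proof}[Proof of Corollary \ref{cor unique}]
Since $\Phi_{1}(r)\leq r\log r+e$, the solution is of class $X_{1}$. By Theorem \ref{thm energy}, for a.e. $t$ the conditional expectation of $\rho_{t}$ given $\E$, under $\mu$, is $\rho_{0}$. The function $r\log r$ is strictly convex. So Jensen's inequality gives $\int_{B}\rho_{t}\log\rho_{t}\,d\mu\geq\int_{B}\rho_{0}\log\rho_{0}\,d\mu$, with equality only if $\rho_{t}=\rho_{0}$.
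\end{proof}

\end{document}
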